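\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\kb}{\bar\kappa}
\newcommand\qed{\hfill$\Box$}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Viscosity-Independent Pointwise Bounds for Spherically Symmetric Solutions to Compressible Navier-Stokes Equations with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spherically symmetric classical solutions of the isentropic Navier-Stokes equations with constant viscosity in a ball or an annulus of $\mathbb{R}^n$, for every $n\ge2$ and every $\gamma>1$. We prove that the suprema of the density and of the velocity are controlled by the size $K$ of the data and by the geometric factor $\exp(C\int_0^t\|u/r\|_{L^\infty})$, with constants independent of the viscosity. If the region $r<r_0$ is a solid core, or is filled with uniform gas at rest, the estimate closes on a time interval of length $c_0r_0/K$. It then gives uniform $L^\infty$ bounds for large data, and convergence of the physical viscosity method to bounded solutions of the Euler equations, which may contain shocks and vacuum. The proof rests on a maximum principle for Riemann invariants with memory.
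\end{abstract}

\section{Introduction}

We consider the compressible isentropic Navier-Stokes equations
\be\label{1.1}
\begin{cases}
\rho_t+\nabla\cdot(\rho{\bf u})=0,\\
(\rho{\bf u})_t+\nabla\cdot(\rho{\bf u}\otimes{\bf u})+\nabla P=\mu\triangle{\bf u}+(\mu+\mu')\nabla(\nabla\cdot{\bf u})+\rho{\bf f}
\end{cases}
\ee
in $\Omega\subset\mathbb{R}^n$, $n\ge2$. Here $\Omega$ is the annulus $\{a<|{\bf x}|<b\}$ if $0<a<b<\infty$, and the ball $\{|{\bf x}|<b\}$ if $a=0$. The pressure is $P=\rho^\gamma$ with $\gamma>1$, and the viscosity coefficients are constants with $\nu=2\mu+\mu'>0$. For
$$\rho=\rho(r,t),\qquad {\bf u}=u(r,t)\frac{\bf x}{r},\qquad {\bf f}=f(r,t)\frac{\bf x}{r},\qquad r=|{\bf x}|,$$
and $m=n-1$, the system becomes
\be\label{1.2}
\begin{cases}
\displaystyle\rho_t+(\rho u)_r+\frac{m\rho u}{r}=0,\\[2mm]
\displaystyle\rho(u_t+uu_r)+P_r=\nu\Big(u_r+\frac{mu}{r}\Big)_r+\rho f,
\end{cases}
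\ee
on $I=[a,b]$. It is supplemented with
\be\label{1.3}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u(a,t)=u(b,t)=0.
\ee

We first recall what is known. For $a>0$ and fixed $\nu$, large solutions exist globally. Choe and Kim \cite{CK} constructed strong solutions, and Ding, Wen, Yao and Zhu \cite{DWYZ} constructed classical ones, in both cases with vacuum allowed. When the center belongs to the domain, global weak solutions exist \cite{Hoff,JZ}, but for $n=3$ and certain $\gamma$ smooth solutions can implode \cite{MRRS,BCG}. Global regularity with the center included has been obtained for several density-dependent viscosities; see for instance \cite{HSYY,CZZ}. The decisive step in the regularity results is an upper bound for the density. That bound is extracted from the viscous term, and it degenerates as $\nu\to0$.

The Euler equations have a pointwise bound of a different origin. Let $c=\sqrt{P'(\rho)}$ be the sound speed and $G=2c/(\gamma-1)$. For $\nu=0$ and $f=0$, the Riemann invariants of a smooth solution satisfy
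\be\label{1.4}
\big(\partial_t+(u\pm c)\partial_r\big)(G\pm u)=-\frac{mu}{r}\,c .
\ee
Thus only the geometric rate $mu/r$ can increase $\sup(|u|+G)$. This principle survives artificial viscosity and suitable difference schemes \cite{CCS}. It is the starting point of the $L^\infty$ theory in one dimension \cite{DiPerna,Chen,DCL,LPT,LPS}, and in spherical symmetry outside a ball, where Makino and Takeno \cite{MT} obtained local solutions and Tsuge \cite{Tsuge} global ones.

For the physical viscosity, the Riemann invariants obey no maximum principle. Chen and Perepelitsa \cite{CP1} single out the absence of natural invariant regions as a basic obstacle. They bypass it, in one dimension, by a theory of finite-energy solutions which are not known to be bounded. The spherically symmetric versions of that theory use artificial viscosity \cite{CP2,CS} or density-dependent viscosity \cite{CW}. To our knowledge, no pointwise bound uniform in $\nu$ is available for large solutions of (\ref{1.2}) beyond the time at which shocks form.

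In this paper we show that the conclusion drawn from (\ref{1.4}) remains true for (\ref{1.2}), although (\ref{1.4}) itself does not.

\bigbreak
\noindent{\bf Notations:}

(1) $Q_T=I\times[0,T]$, and $\ell=2/(\gamma-1)$, so that $G=\ell c$. Also $x_+=\max(x,0)$.

(2) A {\it classical solution} is a spherically symmetric solution $(\rho,{\bf u})\in C^2(\overline\Omega\times[0,T])$ with $\rho>0$, for a continuous force ${\bf f}$.

(3) The effective velocity is $v=u+\nu\rho_r/\rho^2$, and $v_0=v|_{t=0}$.

(4) The size of the initial data is measured by
\be\label{1.5}
K_0=\max_I\Big\{\max(|u_0|,|v_0|)+G_0^\sharp\Big\},\qquad
G_0^\sharp=\Big(G(\rho_0)^2+2\ell\nu\frac{(v_0')_+}{\rho_0}\Big)^{1/2}.
\ee

(5) We put
$$w=\frac{mu}{r},\qquad \omega(t)=\max_I|w(\cdot,t)|,\qquad W(t)=\int_0^t\omega,\qquad \phi(t)=\max_I|f(\cdot,t)|.$$

\vspace{3mm}

Throughout we assume that
\be\label{1.6}
\rho_0'(a)=\rho_0'(b)=0 .
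\ee
At the center of a ball this is automatic. Our first result holds in the ball as well as in the annulus, for as long as the solution exists.

\begin{Theorem}\label{th1}
There is a constant $C$, depending only on $\gamma$, such that every classical solution of (\ref{1.2}), (\ref{1.3}), (\ref{1.6}) satisfies, on $Q_T$,
\begin{eqnarray}
\max\{G(\rho),|v|\}&\le&\Big(K_0+C\int_0^t\phi\Big)e^{CW(t)},\label{1.7}\\
|u|&\le& C\Big(K_0+\int_0^t\phi\Big)e^{CW(t)}.\label{1.8}
\end{eqnarray}
\end{Theorem}

\begin{Remark}\label{re1}
{\rm (i) The constant does not depend on $\nu$, $T$, $a$, $b$, the mass, the energy or a lower bound of the density. The quantity $W$ contains no derivative of the solution, so it does not see shock layers. The coefficient of $K_0$ in (\ref{1.7}) is $1$, as for the Euler equations.

(ii) Derivatives of the data enter $K_0$ only with a factor $\nu$. For fixed smooth data with $\rho_0>0$, we have $K_0\to\max(|u_0|+G(\rho_0))$ as $\nu\to0$. Data containing an exact vacuum are not covered at positive viscosity. They are covered in the inviscid limit below.}
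\end{Remark}

The next theorem is unconditional. It applies whenever the disturbance starts at a positive distance $r_0$ from the center.

\begin{Theorem}\label{th2}
Assume (\ref{1.6}) and one of the following:

{\rm(a)} $\Omega$ is an annulus, and $r_0=a$;

{\rm(b)} $\Omega$ is a ball, $0<r_0<b$, and for $r\le r_0$ the density $\rho_0$ is constant, $u_0=0$ and $f=0$.

\noindent There are positive constants $c_0$ and $C$, depending only on $\gamma$ and $n$, with the following property. If $K\ge K_0+\int_0^T\phi$ and $T\le c_0r_0/K$, then every classical solution on $Q_T$ satisfies
\be\label{1.9}
|u|+|v|+G(\rho)\le CK,\qquad |u|\le CK\frac{r}{r_0}.
\ee
\end{Theorem}

\begin{Remark}\label{re2}
{\rm For sufficiently smooth compatible data, the solution does exist up to the time $c_0r_0/K$. In case (a) this follows from \cite[Theorem 3.1]{DWYZ}. In case (b), the identity $\nu(1/\rho)_r=u-v$, conservation of mass and (\ref{1.9}) give, for fixed $\nu$, a positive lower bound and a Lipschitz bound for $\rho$. The local solution is then continued by standard parabolic theory. So however small the viscosity is, no implosion occurs before a time comparable to the time a signal of speed $K$ needs to reach the center.}
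\end{Remark}

\begin{Theorem}\label{th3}
Let $f=0$. Let $(\rho^\nu,u^\nu)$, $\nu\to0$, be classical solutions as in Theorem \ref{th2}, with $\Omega$, $r_0$, $K$ and $T\le c_0r_0/K$ independent of $\nu$. Suppose that $(\rho^\nu_0,\rho_0^\nu u^\nu_0)\to(\bar\rho_0,\bar\rho_0\bar u_0)$ almost everywhere. Then a subsequence of $(\rho^\nu,\rho^\nu u^\nu)$ converges almost everywhere in $Q_T$ to a pair $(\rho,\rho u)$ with
$$|u|+G(\rho)\le CK .$$
This pair is a weak solution of the isentropic Euler equations in $\Omega\times[0,T)$ with data $(\bar\rho_0,\bar\rho_0\bar u_0)$, and it satisfies the local energy inequality.
\end{Theorem}

\begin{Remark}\label{re3}
{\rm Let $\bar\rho_0\ge0$ and $\bar u_0$ be any measurable data with $\|\,|\bar u_0|+G(\bar\rho_0)\|_{L^\infty}<K$. In case (b), let them be uniform and at rest for $r\le r_0$. Approximate $(G(\bar\rho_0),\bar u_0)$ by smooth pairs which have a positive first component, obey the same strict bound, and are uniform and at rest near the endpoints (and for $r\le r_0$ in case (b)). Then choose $\nu$ small for each approximation. By Remarks \ref{re1}(ii) and \ref{re2}, Theorem \ref{th3} applies to this sequence.}
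\end{Remark}

Let us describe the method. Along each particle path we measure time by the clock $\nu^{-1}\int\gamma P\,dt$. In the Riemann invariants, we replace $u$ by its average over the past against the kernel $e^{-\sigma}/\sqrt{\pi\sigma}$ in this clock. We then show that, at a first maximum, the resulting quantity has a strictly signed spatial derivative.

Two difficulties arise. First, neighboring particles have different clocks. This produces a quadratic form, which turns out to be positive and to dominate the loss caused by the concavity of $G$ in the enthalpy (Lemma \ref{le1}). Second, near vacuum the clock almost stops, so the memory reaches back to times when the particle was at a very different radius. The resulting errors are not small as $\nu\to0$. We absorb them by a term which is quadratic in the growth of the barrier (Lemmas \ref{le2} and \ref{le3}).

The effective velocity goes back to Kanel \cite{Kanel}; see also \cite{BD}. The kernel is suggested by linear viscoelasticity, where $s/\sqrt{1+s}$ is a Bernstein function and this implies positivity of the fundamental solution \cite{Pruss}. Evaluating a nonlocal operator at a maximum is familiar from \cite{CC}, and the doubling of variables in Lemma \ref{le5} comes from the theory of viscosity solutions.

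Sections 2, 3 and 4 contain the proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}. The substitution $(r,t,f)\mapsto(r/\nu,t/\nu,\nu f)$ leaves $K_0$, $W$, $\int\phi$ and $KT/r_0$ unchanged. We therefore take $\nu=1$ in Sections 2 and 3.

\section{Proof of Theorem \ref{th1}}

In this section $C$ and $C_i$ depend at most on $\gamma$. For $\sigma>0$ let
$$\kappa(\sigma)=\frac{e^{-\sigma}}{\sqrt{\pi\sigma}},\qquad \kb(\sigma)=\int_\sigma^\infty\kappa,\qquad E(\sigma)=\kappa(\sigma)+\int_0^\sigma\kappa,\qquad \|h\|^2=\int_0^\infty\kappa h^2 ,$$
and put $E=0$ on $(-\infty,0]$. Then
$$\int_0^\infty\kappa=1,\qquad -\kappa'=\Big(1+\frac1{2\sigma}\Big)\kappa,\qquad \kb\le\kappa\le|\kappa'|,$$
and $E$ is decreasing on $(0,\infty)$. The Laplace transforms of $\kappa$ and $E$ are $(1+s)^{-1/2}$ and $(1+s)^{1/2}/s$. Hence $\kappa*E=1$ on $(0,\infty)$.

If $F$ is locally integrable on $[0,\infty)$, bounded at infinity and $C^1$ near $0$, then
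\be\label{2.1}
-\frac{d}{d\sigma}\Big|_{\sigma=0+}\int_0^\infty\kappa(z)F(\sigma+z)\,dz=\int_0^\infty|\kappa'(z)|\,\big(F(0)-F(z)\big)\,dz .
\ee
To see this, split $F$ into a compactly supported $C^1$ function and a function vanishing near $0$. For the first, integrate by parts. For the second, put the derivative on $\kappa$.

\begin{Lemma}\label{le1}
Let $h$ be bounded and compactly supported in $[0,\infty)$. Define
$$H(\sigma)=\int_0^\sigma h,\qquad \xi(\sigma)=\int_0^\infty\big(E(z)-E(z-\sigma)\big)h(z)\,dz,\qquad Q(h)=\int_0^\infty\kappa\Big(h^2-\frac{hH}{2\sigma}\Big).$$
Then $\|H/\sigma\|^2\le2\|h\|^2$, and
\be\label{2.2}
\max\Big\{\|h\|^2,\ \int_0^\infty|\kappa'|\,\xi^2\Big\}\le\int_0^\infty(\kappa+2\kb)h^2\le4Q(h).
\ee
\end{Lemma}

\noindent{\it Proof.} We have $H^2\le\sigma\int_0^\sigma h^2$ and $\int_z^\infty\kappa/\sigma\,d\sigma=2(\kappa-\kb)(z)$. Therefore
$$\|H/\sigma\|^2\le2\int_0^\infty(\kappa-\kb)h^2,\qquad Q(h)\ge\frac34\|h\|^2-\frac14\|H/\sigma\|^2\ge\frac14\int_0^\infty(\kappa+2\kb)h^2 .$$
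It remains to estimate $\xi$. We use Schur's test.

Let $f_z(\sigma)=E(z)-E(z-\sigma)$. Since $E-1=\kappa-\kb$ decays exponentially,
$$\int_0^\infty|f_z(\sigma)|\,dz\le C(\sqrt\sigma+\sigma),\qquad \int_0^\infty|f_z(\sigma)|e^{z/2}dz\le C\sqrt\sigma\,e^{\sigma/2}.$$
These bounds justify the uses of Fubini's theorem below. We have
$$\int_0^\infty|\kappa'|\,\xi^2=\iint S(z,z')h(z)h(z')\,dz\,dz',\qquad S(z,z')=\int_0^\infty|\kappa'|f_zf_{z'}\,d\sigma .$$
Apply (\ref{2.1}) to $F=E(z'-\cdot)$. Since $\kappa*E=1$, this gives $\int|\kappa'|f_{z'}\,d\sigma=0$. Hence, for $z<z'$,
$$S(z,z')=\int_0^z|\kappa'(\sigma)|\,E(z-\sigma)\big(E(z'-\sigma)-E(z')\big)\,d\sigma\ge0 .$$
So $S$ is symmetric and nonnegative, and
\be\label{2.3}
\int_0^\infty|\kappa'|\,\xi^2\le\int_0^\infty e^{-z}J(z)h(z)^2dz,\qquad J(z)=e^{z/2}\int_0^\infty S(z,z')e^{z'/2}dz'.
\ee

We compute the Laplace transform of $J$. For $s>-1$,
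$$\int_0^\infty f_z(\sigma)e^{-sz}dz=\frac{\sqrt{1+s}}{s}(1-e^{-s\sigma}),\qquad \int_0^\infty|\kappa'|(1-e^{-s\sigma})\,d\sigma=\frac{s}{\sqrt{1+s}} .$$
Take $s>0$ and $s'=-\frac12$, and write
$$p=1+s+s',\qquad q=\sqrt{1+s},\qquad \theta=\sqrt{1+s'}=2^{-1/2}.$$
Then
$$\widehat J(p)=\frac{q\theta}{ss'}\Big(\frac sq+\frac{s'}\theta-\frac{s+s'}{\sqrt p}\Big)=\frac{\theta}{\sqrt p(\sqrt p+q)}+\frac{q}{\sqrt p(\sqrt p+\theta)} .$$
Since $q^2=p+\theta^2$, the function $\widehat B(p)=1/(\sqrt p(\sqrt p+q))$ satisfies $q/\sqrt p=1+\theta^2\widehat B$. It is the transform of
$$B(z)=\frac1\pi\int_0^1e^{-zx/2}\sqrt{\frac{1-x}{x}}\,dx\le\min\Big\{\frac12,\sqrt{\frac2{\pi z}}\Big\}.$$
It follows that
$$\widehat J=\frac1{\sqrt p}+\theta\widehat B-\frac{\theta}{\sqrt p+\theta}\Big(\frac1{\sqrt p}-\theta\widehat B\Big).$$
The function $1/(\sqrt p+\theta)$ is completely monotone, and $\theta B\le(\pi z)^{-1/2}$. So the last product is the transform of a nonnegative function, and almost everywhere
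$$J(z)\le\frac1{\sqrt{\pi z}}+\min\Big\{\frac1{\sqrt8},\frac1{\sqrt{\pi z}}\Big\}\le\frac1{\sqrt{\pi z}}+\frac2{\sqrt{\pi(z+1)}} .$$
For the second inequality, treat $z\ge\frac13$ and $z\le\frac13$ separately. By Jensen's inequality,
$$e^z\kb(z)=\int_0^\infty\frac{e^{-x}\,dx}{\sqrt{\pi(z+x)}}\ge\frac1{\sqrt{\pi(z+1)}} .$$
Thus $e^{-z}J\le\kappa+2\kb$, and (\ref{2.3}) completes the proof. \qed

\vspace{3mm}

For the rest of this section we use Lagrangian coordinates. Let $r(y,t)$ be the position of the particle starting at $y\in I$. The subscript $t$ denotes the derivative at fixed $y$. Put
$$L=\log\rho,\qquad \tau=\frac1\rho,\qquad R=\frac1{\rho\,r_y}.$$
The function $R$ is positive and $C^1$, also at the center, and $R_t=wR$.

To treat both families of waves at once, fix a sign $\varepsilon=\pm1$ and set
$$U=-\varepsilon u,\qquad F=-\varepsilon f,\qquad \partial=\varepsilon\partial_y,\qquad \dd=R\partial=\varepsilon\tau\partial_r,\qquad g=\partial L .$$
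Then (\ref{1.2}) reads
\be\label{2.4}
L_t=\rho\,\dd U-w,\qquad U_t=\dd(P+L_t)+F .
\ee
Consequently,
\be\label{2.5}
g_t+\gamma Pg=\frac{U_t-F}{R},\qquad Rg=U+\varepsilon v .
\ee

We introduce the following functions of time alone:
$$\lambda=e^{-\gamma W},\qquad \Lambda(t)=\max\Big\{K_0,\ \max_{s\le t}\lambda(s)\|u(s)\|_{L^\infty}\Big\},\qquad A(t)=\int_0^t\big((3\gamma+4)\omega\Lambda+\phi\big).$$
Note that $\lambda R$ is nonincreasing along each particle. Next define
$$\vartheta(y,t)=\gamma\int_0^tP(y,s)\,ds,\qquad \Xi=\lambda U-A,\qquad V_0=-\varepsilon v_0 .$$
Let $V$ solve $V_t=\gamma P(\Xi-V)$ with $V|_{t=0}=V_0$, and put $h=\Xi-V$. The Riemann invariant with memory is
\be\label{2.6}
Z=X+\lambda G,\qquad X(y,t)=\kb(\vartheta(t))V_0+\int_0^t\kappa\big(\vartheta(t)-\vartheta(s)\big)\,\Xi(s)\,\gamma P(s)\,ds .
\ee

Fix a point $(y_*,t_*)$ with $t_*>0$; a star denotes the value at this point. We parametrize the past of the particle $y_*$ by
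$$\sigma=\vartheta_*-\vartheta(y_*,s)\in[0,\vartheta_*].$$
A function of $\sigma$ means the value at $(y_*,s)$. Thus $\sigma=0$ is the present, and $d/d\sigma=-(\gamma P)^{-1}\partial_t$. Put
$$\Gamma=\lambda G,\qquad d=A_*-A,\qquad e=\lambda_*R_*g-h .$$
For $\sigma>\vartheta_*$ we set
$$\Xi=V=X=V_0,\qquad h=e=0,\qquad \Gamma=G_0^\sharp,\qquad d=A_* ,$$
and $Z=X+\Gamma$. The function $d$ is nondecreasing in $\sigma$. Since $V'=-h$ and $\kappa*E=1$, we have
\be\label{2.7}
X(\sigma)=V_0+\int_0^\infty E(z)h(\sigma+z)\,dz,\qquad V(\sigma)=\int_0^\infty\kappa(z)X(\sigma+z)\,dz .
\ee
Hence $X(0)-X(\sigma)$ is the function $\xi$ of Lemma \ref{le1}. Applying (\ref{2.1}) to $X$, we get
\be\label{2.8}
h(0)=\int_0^\infty|\kappa'|\,\xi .
\ee

The function $e$ collects the effect of the geometry and of the force on the density gradient.

\begin{Lemma}\label{le2}
We have $e(0)\ge0$ and $\|e\|\le C_0\|d\|$, where $C_0$ is an absolute constant.
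\end{Lemma}

\noindent{\it Proof.} Let $k(s)=\lambda_*R_*/R(s)$. Then
$$0\le k\le\lambda\le1,\qquad |k_t|\le\omega\lambda,\qquad \lambda(s)-k(s)\le(\gamma+1)\lambda(s)\int_s^{t_*}\omega .$$
By (\ref{2.5}) and $h_t+\gamma Ph=\Xi_t$, we have $e_t+\gamma Pe=N_t$, where
$$N(s)=(k-\lambda)U(s)+\int_s^{t_*}(k_tU+kF)\,dt-\big(A_*-A(s)\big).$$
The first two terms of $N$ are together at most $\int_s^{t_*}((\gamma+2)\omega\Lambda+\phi)$ in absolute value. At the initial time,
$$\big|e|_{s=0}\big|=\big|(k-1)(U-V_0)|_{s=0}\big|\le2(\gamma+1)\int_0^{t_*}\omega\Lambda .$$
Regard $N$ as a function of $\sigma$, and extend it to $\sigma>\vartheta_*$ by the constant $(N-e)|_{s=0}$. By the definition of $A$,
$$-2d\le N\le0\quad{\rm on}\ [0,\infty),\qquad N|_{\sigma=0}=0 .$$
The function $\bar N=N-e$ is continuous and bounded, and it solves $-\bar N'=N-\bar N$. Therefore
$$\bar N(\sigma)=\int_0^\infty\exp(-z)N(\sigma+z)\,dz .$$
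In particular $e(0)=-\bar N(0)\ge0$.

Both $N$ and $\bar N$ lie between $-2\bar d$ and $0$, where $\bar d(\sigma)=\int_0^\infty\exp(-z)d(\sigma+z)\,dz$. So $|e|\le2\bar d$. By the Cauchy-Schwarz inequality,
$$\bar d(\sigma)^2\le2\exp(3\sigma/2)\int_\sigma^\infty\exp(-3z/2)\,d(z)^2dz .$$
Since $\int_0^z\sigma^{-1/2}\exp(\sigma/2)\,d\sigma\le Cz^{-1/2}\exp(z/2)$, we conclude that $\|\bar d\|\le C\|d\|$. \qed

\vspace{3mm}

The next lemma replaces (\ref{1.4}). Let $\beta=4\gamma C_0/\sqrt{\gamma-1}$.

\begin{Lemma}\label{le3}
Suppose that $Y(\sigma)=Z(0)-Z(\sigma)\ge0$ for all $\sigma>0$. Then, at $(y_*,t_*)$,
\be\label{2.9}
\lambda R\,\partial Z\ge\frac{\gamma-1}{4}\big(\|Y\|^2-\beta^2\|d\|^2\big).
\ee
\end{Lemma}

\noindent{\it Proof.} At fixed times $s\le t_*$ we have
$$\partial\big(\vartheta(t_*)-\vartheta(s)\big)=\gamma H_g(\sigma),\qquad H_g(\sigma)=\int_0^\sigma g .$$
Write the integral in (\ref{2.6}) in the variable $\sigma$ and differentiate. This gives $\partial X=I_1+\gamma I_2$, where
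\begin{eqnarray*}
I_1&=&\kb(\vartheta_*)\,\partial V_0+\int_0^{\vartheta_*}\kappa\,\partial\Xi\,d\sigma,\\
I_2&=&-\int_0^{\vartheta_*}\kappa H_g\,\Xi'\,d\sigma+\kappa(\vartheta_*)H_g(\vartheta_*)h(\vartheta_*-).
\end{eqnarray*}
Here $\partial\Xi$ is taken at fixed time, and the prime is $d/d\sigma$.

{\it Estimate of $I_2$.} Insert $-\Xi'=h-h'$ and integrate by parts. The boundary terms cancel, and $\kappa+\kappa'=-\kappa/(2\sigma)$. Hence
$$I_2=\int_0^{\vartheta_*}\kappa\Big(g-\frac{H_g}{2\sigma}\Big)h\,d\sigma .$$
Now use $\lambda_*R_*g=h+e$, and apply the first inequality of Lemma \ref{le1} to $e$. We obtain
\be\label{2.10}
\lambda_*R_*I_2\ge Q(h)-2\|e\|\,\|h\| .
\ee

{\it Estimate of $I_1$.} Put $j=\Gamma^2/(2\ell\lambda R)$, with $\lambda R$ frozen at its initial value for $\sigma>\vartheta_*$. For $\sigma<\vartheta_*$ we have $j=\lambda c^2/((\gamma-1)R)$. By (\ref{2.4}), $\partial\Xi=\lambda\tau(L_t+w)/R$. Since $c^2=\gamma P\tau$,
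$$\partial\Xi+j'=\frac{\lambda\tau}{R}\Big(w+\frac{\gamma\omega+w}{\gamma-1}\Big)=\frac{\gamma\lambda\tau(\omega+w)}{(\gamma-1)R}\ge0 .$$
Moreover, by (\ref{1.5}),
$$\partial V_0=-\frac{v_0'}{\rho_0R|_{t=0}}\ge-\big(j(\vartheta_*+)-j(\vartheta_*-)\big),$$
and this jump of $j$ is nonnegative. Using $\kb\le\kappa$, we find
$$I_1\ge-\int_0^\infty\kappa\,dj=\int_0^\infty|\kappa'|\,\big(j(0)-j(\sigma)\big)\,d\sigma .$$
Let $\zeta(\sigma)=\Gamma(0)-\Gamma(\sigma)$. Since $\lambda R\ge\lambda_*R_*$ in the past,
\be\label{2.11}
\lambda_*R_*I_1\ge\frac1\ell\int_0^\infty|\kappa'|\Big(\Gamma(0)\zeta-\frac{\zeta^2}2\Big).
\ee

{\it Conclusion.} We have $\partial(\lambda G)=\lambda cg$. By Lemma \ref{le2} and (\ref{2.8}),
\be\label{2.12}
\lambda_*R_*\,\partial(\lambda G)=\frac{\Gamma(0)}{\ell}\big(h(0)+e(0)\big)\ge\frac1\ell\int_0^\infty|\kappa'|\,\Gamma(0)\xi .
\ee
Since $Y=\xi+\zeta\ge0$ and $\Gamma(0)\ge\zeta$,
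$$\Gamma(0)Y-\frac{\zeta^2}2\ge\zeta Y-\frac{\zeta^2}2=\frac{Y^2-\xi^2}{2}.$$
Recall that $1/(2\ell)=(\gamma-1)/4$. Combining (\ref{2.10})--(\ref{2.12}) and using (\ref{2.2}), we get
\begin{eqnarray*}
\lambda R\,\partial Z&\ge&\frac{\gamma-1}4\int_0^\infty|\kappa'|(Y^2-\xi^2)+\gamma Q(h)-2\gamma\|e\|\,\|h\|\\
&\ge&\frac{\gamma-1}4\|Y\|^2+Q(h)-2\gamma\|e\|\,\|h\|\\
&\ge&\frac{\gamma-1}4\|Y\|^2-4\gamma^2\|e\|^2 .
\end{eqnarray*}
Lemma \ref{le2} now gives (\ref{2.9}). \qed

\begin{Lemma}\label{le4}
Let $\widehat K=K_0+(\beta+1)A$ and $K(t)=\widehat K(t)/\lambda(t)$. Then $G\le K(t)$ and $|v|\le K(t)$ on $Q_T$.
\end{Lemma}

\noindent{\it Proof.} We write $Z^\pm$ and $X^\pm$ for the functions corresponding to $\varepsilon=\pm1$. We claim that
\be\label{2.13}
Z^\pm\le K_0+\beta A .
\ee
These functions are continuous on $Q_T$, and $Z^\pm\le K_0$ at $t=0$. If (\ref{2.13}) fails, then for some $\eta>0$ there is a first time $t_*>0$ at which
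$$Z=K_0+\beta A+\eta(1+t)$$
for some $y_*$ and some sign $\varepsilon$.

We may assume that $\partial Z\le0$ at $(y_*,t_*)$. This is clear if $y_*$ is an interior point. At an endpoint, $u=0$ for all times and $v_0=0$ by (\ref{1.6}). So $Z^+=Z^-$ there, and we choose $\varepsilon$ such that $\partial$ points into $I$.

By the choice of $t_*$, we have $Y\ge\beta d+\eta(t_*-s)$ for $\sigma\le\vartheta_*$. For $\sigma>\vartheta_*$ we have $Z(\sigma)=V_0+G_0^\sharp\le K_0$, so $Y\ge\beta d+\eta$. Thus $\|Y\|>\beta\|d\|$, and Lemma \ref{le3} gives $\partial Z>0$. This contradiction proves (\ref{2.13}).

By (\ref{2.6}), $X^++X^-\ge-2A$. Adding the two inequalities (\ref{2.13}), we obtain $\lambda G\le\widehat K$.

Finally, take any point with $t>0$ as $(y_*,t_*)$. By (\ref{2.7}) and (\ref{2.13}), $V\le K_0+\beta A$ there. By (\ref{2.5}) and Lemma \ref{le2},
$$-\varepsilon\lambda v=\lambda U-h(0)-e(0)=V+A-e(0)\le\widehat K .$$
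Since $\varepsilon$ is arbitrary, the lemma follows. \qed

\vspace{3mm}

So far only averages of $u$ have been bounded. To bound $u$ itself we use the parabolicity of the momentum equation.

\begin{Lemma}\label{le5}
For $0\le t\le T$,
$$\|u(t)\|_{L^\infty}\le CK(t)+C\int_0^tM(s)\,ds,\qquad M=\omega\big(\|u\|_{L^\infty}+K\big)+\phi .$$
\end{Lemma}

\noindent{\it Proof.} The function $K$ is $C^1$ and nondecreasing. For $y,z\in I$ define
$$D=\varepsilon\int_z^y\frac{dy'}{R},\qquad \Phi=L(z,t)+\varepsilon\int_z^y\frac{U}{R}\,dy'-K^2D^2,\qquad \Psi=\frac\gamma K\exp\big((\gamma-1)\Phi\big).$$
Below, $\dd$ acts on the variable $y$, and functions without an argument are evaluated at $(y,t)$. By (\ref{2.5}) and Lemma \ref{le4},
$$\Phi=L-\int_z^y\frac vR\,dy'-K^2D^2\le L+K|D|-K^2D^2\le L+\frac14 .$$
Since $c^2=\gamma\rho^{\gamma-1}\le CK^2$, this gives $0<\Psi\le C_1K$.

If $z$ maximizes $\Phi$, then $\Phi\ge L$, because $z=y$ is admissible. In that case
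\be\label{2.14}
K|D|\le1,\qquad c^2\le K\Psi .
\ee
We also have
$$\dd\Phi=U-2K^2D,\qquad \dd^2\Phi=\dd U-2K^2 .$$
By (\ref{2.4}),
$$\varepsilon\int_z^y\frac{U_t-F}{R}\,dy'=(P+L_t)(y)-(P+L_t)(z).$$
Using $|D_t|\le\omega|D|$, $K'\ge0$ and $P(z)\ge0$, we deduce that, whenever (\ref{2.14}) holds,
\be\label{2.15}
\Phi_t\le\rho\,\dd U+P+\frac{CM}{K}.
\ee
Expanding the second equation of (\ref{2.4}) gives, for $r>0$,
\be\label{2.16}
U_t=\rho\big(\dd^2U+\dd L\,\dd U+c^2\dd L\big)+\frac{\varepsilon m}{r}\dd U-\frac{m\tau}{r^2}U+F .
\ee

Let $C_2\ge4$ and $C_3$ be constants to be chosen, and let $\eta>0$. Suppose that
$$U+\Psi-(C_1+C_2)K-C_3\int_0^tM-\eta t$$
has a positive maximum over $I\times I\times[0,T]$, attained at $(y,z,t)$. Then $U>C_2K$ at this point. Hence $t>0$ and $y$ is an interior point. Also $z$ maximizes $\Phi$, so (\ref{2.14}) holds. Both $\dd L=U+\varepsilon v$ and $\dd\Phi$ lie in $[U/2,2U]$.

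The conditions for a maximum give
$$\dd U=-(\gamma-1)\Psi\dd\Phi,\qquad \dd^2U\le-(\gamma-1)\Psi(\dd U-2K^2),\qquad U_t+\Psi_t\ge C_3M+\eta .$$
Since $m/r\le\omega/U$, the first of these yields $m|\dd U|/r\le CK\omega$. Since $K'\ge0$, we have $\Psi_t\le(\gamma-1)\Psi\Phi_t$.

Now add $\Psi_t$ to (\ref{2.16}) and use (\ref{2.14}) and (\ref{2.15}). The terms $\pm(\gamma-1)\rho\Psi\dd U$ cancel, and we are left with
\begin{eqnarray*}
U_t+\Psi_t&\le&\rho\Psi\Big(2(\gamma-1)K^2-(\gamma-1)\dd L\,\dd\Phi+K\dd L+\frac{\gamma-1}{\gamma}c^2\Big)+CM\\
&\le&\rho\Psi\Big(CK^2+2KU-\frac{\gamma-1}4U^2\Big)+CM .
\end{eqnarray*}
The constant $C$ here does not depend on $C_2$ or $C_3$. Choose $C_2$ so large that the last bracket is negative, and take $C_3=C$. This contradicts $U_t+\Psi_t\ge C_3M+\eta$.

Letting $\eta\to0$ and using both signs $\varepsilon$, we obtain the lemma. \qed

\vspace{3mm}

{\bf Proof of Theorem \ref{th1}}:

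Multiply the inequality of Lemma \ref{le5} by $\lambda(t)$, and use $\lambda(t)\le\lambda(s)$ for $s\le t$. With the definitions of $\Lambda$, $A$ and $\widehat K$, this gives
$$\Lambda+\widehat K\le C\Big(K_0+\int_0^t\phi\Big)+C\int_0^t\omega\,(\Lambda+\widehat K).$$
By Gronwall's inequality,
$$\Lambda+\widehat K\le C\Big(K_0+\int_0^t\phi\Big)e^{CW}.$$
This proves (\ref{1.8}). Inserting the bound for $\Lambda$ into $A$, we get, with some $C\ge1$,
$$\widehat K\le\Big(K_0+C\int_0^t\phi\Big)\big(1+C(e^{CW}-1)\big)\le\Big(K_0+C\int_0^t\phi\Big)e^{C^2W}.$$
Now (\ref{1.7}) follows from Lemma \ref{le4}. \qed

\section{Proof of Theorem \ref{th2}}

We return to Eulerian coordinates. Constants may now depend on $\gamma$ and $n$. Let $T_1\le T$ be the largest time such that $W(T_1)\le1$. By Theorem \ref{th1},
\be\label{3.1}
|u|+|v|+G\le\bar K:=CK\quad{\rm on}\ Q_{T_1}.
\ee
To close the estimate we have to bound $u/r$. In the ball, this requires showing that the disturbance travels toward the center with a speed independent of the viscosity, up to an exponentially small tail.

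\begin{Lemma}\label{le6}
If $c_0$ is small enough, then $|u|\le16e^3\bar Kr/r_0$ on $Q_{T_1}$.
\end{Lemma}

\noindent{\it Proof.} For $r\ge r_0/2$ this follows from (\ref{3.1}). In particular, case (a) is settled.

In case (b), let $\bar\rho=1/\bar\tau$ be the initial density on $[0,r_0]$. On this interval $u=v=0$ at $t=0$, and (\ref{1.2}) gives
\be\label{3.2}
\begin{cases}
\displaystyle u_t+uu_r=\tau\Big(u_r+\frac{mu}r\Big)_r+\gamma P(u-v),\\[2mm]
v_t+uv_r=(\gamma P-w)(u-v),\\[1mm]
\tau_r=u-v .
\end{cases}
\ee
Put $k=40\bar K\bar\rho$. For a large constant $C_4$ and a small $\eta>0$, define
$$B(r,t)=\exp\big(C_4\bar Kkt+3W(t)\big)\Big(2\bar K\frac{\sinh kr}{\sinh kr_0}+\eta\Big).$$
Since $\coth x\le1+1/x$ and $(\sinh x/x)'\le\sinh x$, we have
\be\label{3.3}
|u|B_r\le(\bar Kk+\omega)B,\qquad \Big(B_r+\frac{mB}r\Big)_r\le nk^2B .
\ee

We claim that $\max(|u|,|v|)<B$ on $[0,r_0]\times[0,T_1]$. This holds at $t=0$, at $r=0$ and at $r=r_0$. Otherwise, let $(r_1,t_1)$ be a first point of contact. Then $B(r_1,t_1)\le\bar K$, and the third equation of (\ref{3.2}) yields
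$$|\tau(r_1,t_1)-\tau(0,t_1)|\le2\int_0^{r_1}B\,dr\le\frac{2\bar K}k+O(\eta)=\frac{\bar\tau}{20}+O(\eta).$$
At the center, $|\nabla\cdot{\bf u}|\le(n/m)\omega\le2\omega$. Hence $e^{-2}\bar\tau\le\tau(0,t_1)\le e^2\bar\tau$. For small $\eta$ it follows that $\bar\tau/16\le\tau(r_1,t_1)\le8\bar\tau$. Therefore, at the point of contact,
$$\tau k^2+\gamma P=\tau k^2+\rho c^2\le C\bar Kk .$$
Let $\chi$ be the one of the functions $\pm u$, $\pm v$ that touches $B$. By (\ref{3.2}) and (\ref{3.3}),
$$(C_4\bar Kk+3\omega)B=B_t\le\chi_t\le(C\bar Kk+3\omega)B$$
at $(r_1,t_1)$. This is impossible if $C_4>C$, and the claim is proved.

Let $\eta\to0$. We have $\sinh x\le xe^x$ and $\sinh x\ge\frac18xe^{3x/4}$. So, for $r\le r_0/2$,
$$|u|\le16e^3\bar K\frac r{r_0}\exp\Big(C_4\bar Kkt-\frac{kr_0}4\Big).$$
The exponent is nonpositive if $T\le r_0/(4C_4\bar K)$, which holds for small $c_0$. \qed

\vspace{3mm}

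{\bf Proof of Theorem \ref{th2}}:

By Lemma \ref{le6},
$$W(T_1)\le16e^3m\bar K\,\frac{T}{r_0}\le\frac12$$
if $c_0$ is small. Hence $T_1=T$, and (\ref{1.9}) follows from (\ref{3.1}) and Lemma \ref{le6}. \qed

\section{Proof of Theorem \ref{th3}}

We restore $\nu\in(0,1]$ and drop the superscript. In this section $C$ is independent of $\nu$. By Theorem \ref{th2}, the functions $\rho$, $u$, $v$ and $w$ are bounded uniformly in $\nu$.

\begin{Lemma}\label{le7}
We have
$$\nu\int_{Q_T}r^m\big(u_r^2+|\nabla\cdot{\bf u}|^2+G_r^2\big)\le C .$$
\end{Lemma}

\noindent{\it Proof.} Let $\mathcal E(z)=\frac12\rho z^2+P/(\gamma-1)$. The energy identity is
\be\label{4.1}
\mathcal E(u)_t+\nabla\cdot\big((\mathcal E(u)+P){\bf u}\big)=\nu\nabla\cdot({\bf u}\,\nabla\cdot{\bf u})-\nu|\nabla\cdot{\bf u}|^2 .
\ee
The effective velocity satisfies $\rho(v_t+uv_r)+P_r=\rho w(v-u)$. Multiply this by $v$, and use $\nu P_r\rho_r/\rho^2=\nu G_r^2$. We obtain
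$$\mathcal E(v)_t+\nabla\cdot\big((\mathcal E(v)+P){\bf u}\big)+\nu G_r^2=\rho wv(v-u).$$
Integrate both identities over $\Omega\times[0,T]$, and recall that $u_r=\nabla\cdot{\bf u}-w$. \qed

\vspace{3mm}

For $\psi\in C^2(\mathbb R)$, the associated weak entropy pair of one-dimensional isentropic gas dynamics is
$$(\eta^\psi,q^\psi)=\rho\int_{-1}^1(1,\,u+cs)\,\psi(u+Gs)\,(1-s^2)^{(\ell-1)/2}\,ds .$$
We use the following compactness theorem, which is due to \cite{DiPerna,Chen,DCL,LPT,LPS} in the various ranges of $\gamma>1$.

{\it Let $(\rho^\nu,u^\nu)$ be uniformly bounded, with $\rho^\nu\ge0$, on an open subset of the $(r,t)$-plane. Suppose that $\eta^\psi_t+q^\psi_r$ is precompact in $H^{-1}_{loc}$ for every $\psi\in C^2(\mathbb R)$. Then a subsequence of $(\rho^\nu,\rho^\nu u^\nu)$ converges almost everywhere.}

\vspace{3mm}

{\bf Proof of Theorem \ref{th3}}:

Regard $\eta=\eta^\psi$ as a function of $\rho$ and $J=\rho u$. By (\ref{1.2}),
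$$\eta_t+q^\psi_r=\nu\big(\eta_J\,\nabla\cdot{\bf u}\big)_r-\nu(\eta_J)_r\,\nabla\cdot{\bf u}-w\big(\rho\eta_\rho+J\eta_J\big).$$
Here
$$\eta_J=\int_{-1}^1\psi'(u+Gs)(1-s^2)^{(\ell-1)/2}ds .$$
So $\eta_\rho$ and $\eta_J$ are bounded, and $|(\eta_J)_r|\le C(|u_r|+|G_r|)$.

By Lemma \ref{le7}, the first term on the right tends to $0$ in $H^{-1}_{loc}((a,b)\times(0,T))$, and the other two are bounded in $L^1_{loc}$. The left-hand side is bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Murat}, it is precompact in $H^{-1}_{loc}$.

The theorem quoted above gives a subsequence converging almost everywhere. We put $u=0$ where the limit density vanishes. The bound (\ref{1.9}) passes to the limit. Since the velocities are uniformly bounded, $\rho u^2$ and $\rho u^3$ converge almost everywhere as well.

By Lemma \ref{le7}, $\nu\nabla\cdot{\bf u}\to0$ in $L^2(\Omega\times(0,T))$. Dominated convergence therefore allows us to pass to the limit in the weak form of (\ref{1.1}) on $\Omega\times[0,T)$, including the center in case (b). Passing to the limit in (\ref{4.1}) against nonnegative test functions gives the local energy inequality. \qed

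\begin{Remark}\label{re4}
{\rm We have not removed the restriction $T\le c_0r_0/K$ from Theorems \ref{th2} and \ref{th3}. In a ball some restriction is to be expected, because waves focus at the center. For $a>0$, a bound uniform in $\nu$ may well hold on every finite time interval. Our method falls short of it because the barrier $A$ grows at a rate which is quadratic in the amplitude. This growth is needed to control particles which move back and forth while they are close to vacuum. Theorem \ref{th1} also does not decide whether solutions in a disc are globally regular for every $\gamma>1$, since that would require a bound for $W$.}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, {\it Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys., 238 (2003), pp. 211--223.

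\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano, {\it Smooth imploding solutions for 3D compressible fluids}, Forum Math. Pi, 13 (2025), e6.

\bibitem{Chen} G.-Q. Chen, {\it Convergence of the Lax-Friedrichs scheme for isentropic gas dynamics (III)}, Acta Math. Sci., 6 (1986), pp. 75--120.

\bibitem{CP1} G.-Q. Chen and M. Perepelitsa, {\it Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow}, Comm. Pure Appl. Math., 63 (2010), pp. 1469--1504.

\bibitem{CP2} G.-Q. Chen and M. Perepelitsa, {\it Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data}, Comm. Math. Phys., 338 (2015), pp. 771--800.

\bibitem{CS} G.-Q. Chen and M. R. I. Schrecker, {\it Vanishing viscosity approach to the compressible Euler equations for transonic nozzle and spherically symmetric flows}, Arch. Ration. Mech. Anal., 229 (2018), pp. 1239--1279.

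\bibitem{CW} G.-Q. Chen and Y. Wang, {\it Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density}, Arch. Ration. Mech. Anal., 243 (2022), pp. 1699--1771.

\bibitem{CZZ} G.-Q. Chen, J. Zhang and S. Zhu, {\it Global regular solutions of the compressible Navier-Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry}, arXiv:2605.17121.

\bibitem{CK} H. J. Choe and H. Kim, {\it Global existence of the radially symmetric solutions of the Navier-Stokes equations for the isentropic compressible fluids}, Math. Methods Appl. Sci., 28 (2005), pp. 1--28.

\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, {\it Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J., 26 (1977), pp. 373--392.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, {\it A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys., 249 (2004), pp. 511--528.

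\bibitem{DWYZ} S. Ding, H. Wen, L. Yao and C. Zhu, {\it Global spherically symmetric classical solution to compressible Navier-Stokes equations with large initial data and vacuum}, SIAM J. Math. Anal., 44 (2012), pp. 1257--1278; arXiv:1103.1429.

\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, {\it Convergence of the fractional step Lax-Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics}, Comm. Math. Phys., 121 (1989), pp. 63--84.

\bibitem{DiPerna} R. J. DiPerna, {\it Convergence of the viscosity method for isentropic gas dynamics}, Comm. Math. Phys., 91 (1983), pp. 1--30.

\bibitem{Hoff} D. Hoff, {\it Spherically symmetric solutions of the Navier-Stokes equations for compressible, isothermal flow with large, discontinuous initial data}, Indiana Univ. Math. J., 41 (1992), pp. 1225--1302.

\bibitem{HSYY} X. Huang, M. Su, W. Yan and R. Yu, {\it Global large strong solutions to the radially symmetric compressible Navier-Stokes equations in 2D solid balls}, arXiv:2310.05040.

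\bibitem{JZ} S. Jiang and P. Zhang, {\it On spherically symmetric solutions of the compressible isentropic Navier-Stokes equations}, Comm. Math. Phys., 215 (2001), pp. 559--581.

\bibitem{Kanel} Ya. I. Kanel, {\it On a model system of equations of one-dimensional gas motion}, Differential Equations, 4 (1968), pp. 374--380.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, {\it Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates}, Comm. Pure Appl. Math., 49 (1996), pp. 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, {\it Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys., 163 (1994), pp. 415--431.

\bibitem{MT} T. Makino and S. Takeno, {\it Initial boundary value problem for the spherically symmetric motion of isentropic gas}, Japan J. Indust. Appl. Math., 11 (1994), pp. 171--183.

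\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, {\it On the implosion of a compressible fluid II: Singularity formation}, Ann. of Math., 196 (2022), pp. 779--889.

\bibitem{Murat} F. Murat, {\it L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$}, J. Math. Pures Appl., 60 (1981), pp. 309--322.

\bibitem{Pruss} J. Pr\"uss, {\it Evolutionary Integral Equations and Applications}, Birkh\"auser, Basel, 1993.

\bibitem{Tsuge} N. Tsuge, {\it Global $L^\infty$ solutions of the compressible Euler equations with spherical symmetry}, J. Math. Kyoto Univ., 46 (2006), pp. 457--524.

\end{thebibliography}

\end{document}
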